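\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
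\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Hecke stable subschemes]{Hecke stable subschemes of integral models of Shimura varieties are well-positioned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally closed subset of an integral model of a Shimura variety is well-positioned as soon as it is stable under a group of prime-to-$p$ Hecke operators which is unbounded in each isotropic simple factor. The Shimura datum, the prime $p$ and the level at $p$ are arbitrary, provided that the model has Hecke equivariant compactifications. This extends theorems of Mao and of Mao and Wu on Newton strata, central leaves, KR strata and EKOR strata. It applies unconditionally to exceptional Shimura varieties at almost all primes. We also prove an analogue for finite \'etale covers, such as Igusa varieties.
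\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subscheme of an integral model of a Shimura variety is \emph{well-positioned} if, near each cusp, it is pulled back from the corresponding stratum of the minimal compactification, see Definition \ref{def: wp}. The notion goes back to Boxer \cite{Box}. Lan and Stroh \cite{LS} showed that such a subscheme has partial toroidal and minimal compactifications with the same structure as those of the Shimura variety, and that the usual strata are well-positioned in PEL-type cases.

For Hodge-type Shimura varieties, Mao \cite[Theorems 1.1, 1.2]{Mao} proved the same for Newton strata, central leaves, Kottwitz--Rapoport (KR) strata and Ekedahl--Kottwitz--Oort--Rapoport (EKOR) strata at parahoric level, together with their connected components and their pullbacks to higher level. Mao and Wu \cite[Theorem F]{MW} extended this to abelian type and all quasi-parahoric levels. Their argument also applies to other Shimura data once suitable shtukas are available at the boundary. All these proofs rest on the degeneration of a $p$-divisible group or of a shtuka.

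In this article, we show that only one property of these strata is needed, namely their stability under Hecke correspondences.

\subsection{}

Let $(G,X)$ be any Shimura datum and let $K_p\subset G(\Q_p)$ be any compact open subgroup. Let $\Ss_K$, for $K=K_pK^p$, be a tower of integral models over a $p$-adic place of the reflex field, with base $S$ and geometric closed point $\bar s$. We ask that the tower have toroidal and minimal compactifications with a prime-to-$p$ Hecke action (Assumption \ref{ass: hecke}). This is known for all abelian-type data, at all primes and all levels. Each cusp $\Phi$ then has a tower $\Xi(\Phi)\to C(\Phi)\to Z(\Phi)$, where the first map is a torus torsor and $Z(\Phi)$ is a stratum of the minimal compactification.

Every subscheme of $\Ss_K$ has an open stabilizer in $G(\A_f^p)$. We call an open subgroup of $G(\A_f^p)$ \emph{large} if, for each $\Q$-isotropic $\Q$-simple factor $G_i$ of $G^{\ad}$, its image in $G_i(\Q_\ell)$ is unbounded for some $\ell\neq p$.

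\begin{theorem}[Theorem \ref{thm: local}]\label{thm: main}
Suppose that Assumption \ref{ass: hecke} holds. Let $T$ be a locally noetherian $S$-scheme, and let $Y\subset\Ss_{K,T}$ be a locally closed subscheme with large stabilizer.
\begin{enumerate}
\item The underlying set of $Y$ is well-positioned. If $T=\bar s$, so are its irreducible components and its connected components.
\item On the boundary charts at $\Phi$, the scheme $Y$ is the pullback of a subscheme of $C(\Phi)_T$. If the maps $C(\Phi)\to Z(\Phi)$ are flat with geometrically reduced fibers, then $Y$ is a well-positioned subscheme.
\end{enumerate}
\end{theorem}

When $G^{\ad}$ is $\Q$-simple, stability under a single unbounded Hecke correspondence is therefore enough. The scheme $Y$ need not be reduced. The condition in (2) is \cite[Assumption 2.7]{Mao}, and it holds for the Hodge-type models of Kisin--Pappas and Pappas--Rapoport. Neither this condition nor unboundedness can be omitted, see \S\ref{subsec: sharp}.

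\begin{corollary}[\S\ref{subsec: strata}]\label{cor: strata}
Under Assumption \ref{ass: hecke}, the following subsets of $\Ss_{K,\bar s}$, their closures, and the irreducible and connected components of all of these, are well-positioned:
\begin{enumerate}
\item Newton strata, central leaves, KR strata and EKOR strata of Pappas--Rapoport integral models of any type, and their pullbacks to any higher level;
\item at any level, the supports of the simple constituents of the nearby cycles of the constant sheaf;
\item at any level, the closure of the orbit of any subset under a large subgroup of $G(\A_f^p)$ containing $K^p$.
\end{enumerate}
\end{corollary}

Part (2) was proved in \cite[Proposition 3.7.13]{LS} when $C(\Phi)\to Z(\Phi)$ is smooth with geometrically connected fibers. Mao \cite[\S2.4]{Mao} obtains it at quasi-parahoric level and takes it as a hypothesis otherwise.

\subsection{}

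Integral canonical models of arbitrary Shimura varieties exist at large primes, by Bakker--Shankar--Tsimerman \cite{BST} and Madapusi--Youcis \cite{MY}. Our proof uses only one Hecke operator for each cusp, and this gives an unconditional result for these models. It includes the types $E_6$ and $E_7$.

\begin{theorem}[\S\ref{subsec: exceptional}]\label{thm: exceptional}
Let $(G,X)$ be any Shimura datum and let $K\subset G(\A_f)$ be a neat compact open subgroup. For all but finitely many $p$, the integral canonical model $\Ss_K$ at any place over $p$ has compactifications as in Assumption \ref{ass: cpt}, and every $G(\A_f^p)$-stable locally closed subscheme of $\Ss_{K,T}$ is a well-positioned subscheme. In particular, Newton strata, central leaves and Ekedahl--Oort strata are well-positioned, and so are their irreducible and connected components.
\end{theorem}

\subsection{}

Igusa varieties are well-positioned in certain unitary cases by Caraiani and Scholze \cite{CS}, and over Hodge-type Kisin--Pappas models by \cite[\S6]{Mao}. This is also a consequence of Hecke symmetry.

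\begin{theorem}[\S\ref{sec: igusa}]\label{thm: covers}
Suppose that Assumption \ref{ass: hecke} and the lattice condition \eqref{eq: lattice} hold. Let $Y\subset\Ss_{K,\bar s}$ be a reduced locally closed subscheme stable under $G^{\scn}(\A_f^p)$. Then every Hecke equivariant finite \'etale cover of $Y$ extends to a finite \'etale cover of the partial toroidal compactification of $Y$, and is well-positioned.
\end{theorem}

Here $G^{\scn}$ is the simply connected cover of the derived group. Condition \eqref{eq: lattice} is automatic for Hodge-type data and for adjoint data, and in general it holds after shrinking $K^p$.

We do not construct compactifications of non-abelian-type Shimura varieties at small primes, so Theorem \ref{thm: main} remains conditional there. We do not claim Theorem \ref{thm: covers} for the models of Theorem \ref{thm: exceptional}.

\subsection{}

The idea of letting Hecke operators act on the formal neighborhood of a cusp is due to Chai \cite{Cha}, who used it to study Hecke orbits in Siegel modular varieties. The homogeneity argument in Proposition \ref{prop: torus} is a variant of his calculation at the cusp.

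In \S\ref{sec: dilations}, we turn one Hecke correspondence into an endomorphism $\phi$ of a finite \'etale cover of $\Xi(\Phi)$. It acts by isogenies on the torus and on the generic fibers of $C(\Phi)\to Z(\Phi)$. The main difficulty is that the axioms say nothing about the special fibers of this last map. In \S\ref{subsec: fibers}, we use $\phi$ and the minimal compactification to prove that their connected components are images of abelian varieties.

\section{Well-positioned subschemes}

\subsection{Compactifications of Shimura varieties}

Let $E$ be the reflex field and $\mathfrak p$ a place of $E$ over $p$. Let $\OO$ be $\OO_{E,(\mathfrak p)}$ or its completion, and let $S=\Spec\OO$, with generic point $\eta$. All level groups are neat.

We first recall the theory in characteristic $0$, see \cite{AMRT}, \cite[Chapters 3, 4, 6, 12]{Pin} and \cite[\S1]{Wu}. A cusp label representative $\Phi=(Q,X^+,g)$ consists of a proper admissible parabolic subgroup $Q$, a component $X^+$ of $X$, and an element $g\in G(\A_f)$. Let $N$ be the unipotent radical of $Q$, let $U$ be the center of $N$, and let $P\subset Q$ be Pink's normal subgroup. There is a tower
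\[ \Xi_\eta=\Xi_K(\Phi)_\eta\longrightarrow C_\eta\longrightarrow Z_\eta. \]
Here $Z_\eta$ is a stratum of the minimal compactification, and $\Xi_\eta$ is a finite quotient of a mixed Shimura variety for $P$. No quotient is needed in Hodge type. We use the following properties.

\begin{itemize}
\item[(P1)] $\Xi_\eta\to C_\eta$ is a torsor under a split torus $\EE$. Up to a Tate twist, $X_*(\EE)$ is the lattice of those $u\in U(\Q)$ such that $zu\in gKg^{-1}$ for some central $z\in G(\Q)$.
\item[(P2)] $C_\eta\to Z_\eta$ is smooth and proper, and its Stein factorization is a finite quotient of a Shimura variety for $P/N$. The connected components of its complex fibers are torsors under abelian varieties with first rational homology $(N/U)(\Q)$. An arithmetic group $\Delta$ acts on the tower. It acts trivially on $Z_\eta$, and transitively on the components of each geometric fiber of $C_\eta\to Z_\eta$.
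\item[(P3)] The tower depends on $g$ and $K$ only through $Q(\A_f)\cap gKg^{-1}$. For $K'\subset hKh^{-1}$, and for $\gamma\in Q(\Q)\cap Q(\R)^\circ$, there are a finite \'etale surjection and an isomorphism
\[ [h]:\Xi_{K'}(Q,X^+,g)_\eta\to\Xi_K(Q,X^+,gh)_\eta, \]
\[ [\gamma]:\Xi_K(Q,X^+,g)_\eta\xrightarrow{\sim}\Xi_K(Q,X^+,\gamma g)_\eta. \]
They are induced by the identity of $P$ and by conjugation by $\gamma$, respectively.
\end{itemize}

By a \emph{cone} we mean a relatively open rational polyhedral cone in $U(\R)$. A cone $\tau$ gives a relative affine torus embedding $\Xi(\tau)$ with closed stratum $\Xi_\tau$. An admissible cone decomposition $\Sigma$ gives a locally finite partition $\Sigma^+=\Sigma(\Phi)^+$ of the open convex cone $\mathbf P^+\subset U(\R)$ attached to $\Phi$. By reduction theory, a closed rational polyhedral cone in the rational closure of $\mathbf P^+$ meets only finitely many cones of $\Sigma(\Phi)$.

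For $\sigma\in\Sigma^+$, let $\Xi(\sigma)^+$ be the union of the strata indexed by the faces of $\sigma$ which belong to $\Sigma^+$. Let $\XX_\sigma^\circ$ be the completion of $\Xi(\sigma)$ along $\Xi(\sigma)^+$. Cone decompositions are taken to be projective and without self-intersections.

\begin{itemize}
\item[(P4)] In characteristic $0$, $\XX_\sigma^\circ$ is canonically the completion of $\Sh^{\tor}_{K,\Sigma}$ along a union of strata. These charts are compatible with passage to faces, with $\Delta$, with the maps $[\gamma]$, and, for compatible cone decompositions, with the Hecke maps $[h]$.
\end{itemize}

The next assumption is the part of \cite[Proposition 2.1.2]{LS} that we need, compare \cite[Theorem 2.3]{Mao}.

\begin{assumption}\label{ass: cpt}
$\Ss_K$ is a normal flat model of $\Sh_K$ over $S$, and the following hold for some smooth $\Sigma$.
\begin{enumerate}
\item $\Ss_K$ is open in proper flat models $\Ss_K^{\tor}$ and $\Ss_K^{\min}$ of the two compactifications. The stratifications extend to these models, and the identity of $\Ss_K$ extends to a map $\oint:\Ss_K^{\tor}\to\Ss_K^{\min}$.
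\item Each tower extends, with its $\Delta$-action, to a tower $\Xi\to C\to Z$ of normal flat $S$-schemes. Here $\Xi\to C$ is an $\EE$-torsor, $C\to Z$ is proper surjective, and $Z$ is the stratum of $\Ss_K^{\min}$.
\item The isomorphisms of (P4) extend over $S$, and on $\Xi(\sigma)^+$ the map $\oint$ is the projection to $Z$. For each affine open $\Spf R\subset\XX_\sigma^\circ$, the preimages of $\Xi$ and of $\Ss_K$ under the flat maps $W=\Spec R\to\Xi(\sigma)$ and $W\to\Ss_K^{\tor}$ are the same open subscheme $W^0$.
\end{enumerate}
\end{assumption}

We write $j:W^0\to\Ss_K$ for the resulting map. More generally, for a ring $B$ with a map $\Spec B\to\Xi(\tau)$, we write $\Spec B^0$ for the preimage of $\Xi$.

\begin{remark}\label{rmk: density}
Let $R$ be the completion of an affine open of $\Xi(\tau)$ along a closed union of strata, and let $R_\eta$ be the completion of the generic fiber of that open. The infinitesimal neighborhoods are flat over $S$, so $R\to R_\eta$ is injective. Hence an identity between maps from $\Spec R$ or $\Spec R^0$ to a separated scheme can be checked on $R_\eta$. In particular, the maps $j$ are compatible with faces and with $\Delta$.
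\end{remark}

\begin{definition}[{\cite[Definition 2.2.1]{LS}}]\label{def: wp}
A locally closed subset (resp.\ subscheme) $Y\subset\Ss_{K,T}$ is \emph{well-positioned at $\Phi$} if there is a locally closed subset (resp.\ subscheme) $Y^\natural\subset Z_T$ whose pullback to every $W_T^0$ is $j^{-1}(Y)$. It is \emph{well-positioned} if this holds for every $\Phi$.
\end{definition}

\subsection{Hecke actions}

Fix $K_p$. Let $K^p$ run through the sufficiently small compact open subgroups of $G(\A_f^p)$, that is, through a nonempty family stable under conjugation and passage to open subgroups.

\begin{assumption}\label{ass: hecke}
Each $\Ss_K$ satisfies Assumption \ref{ass: cpt}. For $h\in G(\A_f^p)$, the maps $[h]$ extend to finite \'etale maps between the schemes $\Ss_K$, between the schemes $\Xi$, and between the schemes $C$. The isomorphisms $[\gamma]$ also extend.
\end{assumption}

In Hodge type this holds at every level $K_p$ for the models obtained by normalization from a Siegel modular variety, see \cite{Mad} and \cite[\S\S2.1, 2.4]{LS}. In abelian type it holds at quasi-parahoric level by \cite{Wu} and \cite[Theorem D]{MW}. The models of \cite{Wu} at deeper level are normalizations, so they inherit the Hecke action.

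Note that a finite extension of $[h]$ to $\Xi$ is \'etale as soon as $[h]$ is \'etale on $\Ss_K$. Indeed, on $W^0$ the differentials of $\Xi$ and of $\Ss_K$ both become the continuous differentials. So $[h]$ is unramified at some point of each torus orbit, hence everywhere, and its target is normal.

\begin{definition}
A subscheme $Y\subset\Ss_{K,T}$ is \emph{$h$-stable} if $[1]^{-1}(Y)=[h]^{-1}(Y)$ in $\Ss_{K\cap hKh^{-1},T}$. Subsets are given the reduced structure. The \emph{stabilizer} of $Y$ is the set of all such $h\in G(\A_f^p)$.
\end{definition}

This is the stabilizer of the pullback of $Y$ to the limit of the tower, so it is a subgroup containing $K^p$.

\section{Dilations}\label{sec: dilations}

\subsection{Large subgroups}

Write $G^{\scn}=\prod_i\Res_{F_i/\Q}H_i$, where $F_i$ is totally real and $H_i$ is absolutely almost simple.

\begin{lemma}\label{lem: large}
Let $\HH\subset G(\A_f^p)$ be large. For each $i$ such that $H_i$ is isotropic, there is a finite place $v_i\nmid p$ of $F_i$ such that $\HH$ contains the image of $H_i(F_{i,v_i})$.
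\end{lemma}
\begin{proof}
Choose $v$ such that the image of $\HH$ in $H_i^{\ad}(F_{i,v})$ is unbounded. This image normalizes the preimage $\Gamma$ of $\HH$ in $H_i(F_{i,v})$, which is open. If $\Gamma$ were compact, its normalizer would preserve the lattice spanned by $\log\Gamma$, and would be bounded. So $\Gamma$ is unbounded. By a theorem of Tits \cite{Pra} and the Kneser--Tits theorem for local fields, every proper open subgroup of $H_i(F_{i,v})$ is bounded. Thus $\Gamma=H_i(F_{i,v})$.
\end{proof}

\subsection{Construction}

Fix $\Phi=(Q,X^+,g)$. The preimage of $Q$ in $G^{\scn}$ is $\prod_i\Res_{F_i/\Q}Q_i$. For each $i$ with $Q_i\neq H_i$, choose a cocharacter $w_i$ of $H_i$ over $F_i$ whose nonnegative weight spaces form $\Lie Q_i$. It has a single weight on the center of the unipotent radical of $Q_i$. After passing to multiples, these weights are all equal to one integer $d>0$. Restricting to $\Gm\subset\Res_{F_i/\Q}\Gm$ and taking the product gives a cocharacter
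\begin{equation}\label{eq: w}
w:\Gm\to G^{\scn}\to G
\end{equation}
over $\Q$, which acts on $U$ with weight $d$.

\begin{proposition}\label{prop: dilation}
Let $\HH$ be large. There are an open subgroup $K_1=K_pK_1^p\subset K$ and elements $h\in\HH$, $\gamma\in Q(\Q)$ with the following properties.
\begin{enumerate}
\item $\gamma gh\in gK_1$.
\item For $K_2=K_1\cap hK_1h^{-1}$, we have $Q(\A_f)\cap gK_2g^{-1}=Q(\A_f)\cap gK_1g^{-1}$.
\item $\gamma$ lies in the identity component of the real points of the center of a Levi subgroup of $Q$.
\item The characteristic polynomial $\chi$ of $\Ad\gamma$ on $\Lie N$ lies in $\Z[x]$, $p\nmid\chi(0)$, and no root of $\chi$ is an algebraic unit.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $i$ with $Q_i\neq H_i$, take $v_i$ as in Lemma \ref{lem: large}, and take a totally positive generator $t_i$ of a positive power of the prime ideal $v_i$. For an integer $r\geq1$, let $\gamma$ be the image of $(w_i(t_i^r))_i$. Then (3) holds. The roots of $\chi$ are conjugates of positive powers of the $t_i$, which gives (4).

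Write $\gamma=ba$ in $G(\A_f)$, where $a$ comes from the components at the places $v_i$, and $b$ from the other components. Put $h=g^{-1}a^{-1}g$. The image of $H_i(F_{i,v_i})$ is normal in $G(\A_f)$, so $h\in\HH$.

Let $\ell$ be a prime below some $v_i$. The cocharacters $w_i$ at the places $v_i\mid\ell$ define a parabolic subgroup $Q_\ell=M_\ell N_\ell$ of $G_{\Q_\ell}$ which contains $Q_{\Q_\ell}$. The element $a_\ell$ centralizes $M_\ell$ and contracts $N_\ell$. Choose $L=gK_1g^{-1}$ to have, at each such $\ell$, a direct factor $L_\ell$ with an Iwahori decomposition. Then
\[ L_\ell\cap Q_\ell=(L_\ell\cap M_\ell)(L_\ell\cap N_\ell). \]
For $r$ large we get $a(L\cap Q(\A_f))a^{-1}\subset L$. Since $gK_2g^{-1}=L\cap a^{-1}La$, this is (2). Finally, $b$ is the $r$-th power of a fixed element of a compact group. So $b\in L$ for $r$ sufficiently divisible, and $\gamma gh=bg\in gK_1$.
\end{proof}

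We call $(K_1,h,\gamma)$ a \emph{dilation} at $\Phi$. Let $\Xi_{1,\eta}\to C_{1,\eta}$ be the $\EE_1$-torsor at level $K_1$. By (2) and (P3), the map $[1]:\Xi_{K_2}(\Phi)_\eta\to\Xi_{1,\eta}$ is an isomorphism. By (1) we may define
\[ \phi=[\gamma]\circ[h]\circ[1]^{-1}:\Xi_{1,\eta}\to\Xi_{1,\eta}. \]
Let $\pi:\Xi_{1,\eta}\to\Xi_\eta$ be the projection.

The map $\phi$ is induced by conjugation by $\gamma$. By (3), this acts trivially on the Shimura datum of $P/N$. So $\phi$ preserves each connected component of each geometric fiber of $C_{1,\eta}\to Z_\eta$. On such a component, $\phi$ is equivariant for an endomorphism $\psi$ of the abelian variety with $\chi(\psi)=0$. On $\Xi_{1,\eta}$ it is equivariant for an endomorphism of $\EE_1$, also denoted $\psi$, with $\chi(\psi)=0$.

\begin{lemma}\label{lem: dense}
Let $A$ be a torus or an abelian variety over an algebraically closed field of characteristic $0$ or $p$, and let $\psi\in\End(A)$ satisfy $\chi(\psi)=0$. Then $\psi$ is an isogeny of degree prime to $p$, $\psi-1$ is an isogeny, and $\bigcup_m\ker\psi^m$ is dense. A closed subset $V$ with $\psi^{-r}(V)=V$ for some $r\geq1$ is empty or equal to $A$.
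\end{lemma}
\begin{proof}
In $\Z[\psi]$, the element $\psi$ divides $\chi(0)$, and $\psi-1$ divides $\chi(1)\neq0$. Let $A'$ be the closure of $\bigcup_m\ker\psi^m$. As $\psi$ is open, $\psi^{-1}(A')=A'$. So $\psi$ induces an automorphism of $A/A'$. The roots of its minimal polynomial are units, and they are roots of $\chi$. Hence $A/A'=0$. Finally, $V$ is stable under translation by every $\ker\psi^m$.
\end{proof}

\subsection{Integral dilations}

Suppose that Assumption \ref{ass: cpt} holds at level $K$, and put $K'=K\cap hKh^{-1}$.

\begin{definition}
A dilation is \emph{integral} if the following hold.
\begin{enumerate}
\item $\Xi_{1,\eta}\to C_{1,\eta}$ extends to an $\EE_1$-torsor $\Xi_1\to C_1$ over $S$, and $\pi,\phi$ extend to finite \'etale maps on $\Xi_1$ and on $C_1$.
\item $[1],[h]:\Sh_{K'}\to\Sh_K$ extend to finite \'etale maps from a model $\Ss_{K'}$ to $\Ss_K$.
\end{enumerate}
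\end{definition}

By flatness, $\pi$ and $\phi$ are then surjective and equivariant, and $\phi$ is a map over $Z$. Under Assumption \ref{ass: hecke}, every dilation is integral.

\begin{lemma}\label{lem: compatible}
Fix an integral dilation. Let $\tau$ be a cone such that $\tau$ and $\Ad(\gamma)\tau$ are each contained in a cone of $\Sigma^+$. Let $R$ be the completion along $\Xi_{1,\tau}$ of a sufficiently small affine open of $\Xi_1(\tau)$. If $Y\subset\Ss_{K,T}$ is $h$-stable, then its pullbacks to $(\Spec R^0)_T$ along $j\pi$ and along $j\pi\phi$ coincide.
\end{lemma}
\begin{proof}
The ring $R$ is normal, and we may assume that it is a domain. Form
\[ V=\Spec R^0\times_{j\pi,\,\Ss_K,\,[1]}\Ss_{K'}. \]
It is finite \'etale over $\Spec R^0$, hence normal. The maps $j\pi\phi$ and $[h]$ from $V$ to $\Ss_K$ agree on a closed subscheme $V'$.

By (P4), the chart at level $K_2$ gives a map $\Spec R_\eta^0\to V'$ over $\Spec R^0$. Since $R\to R_\eta$ is injective, $V'$ dominates $\Spec R^0$. So it contains a connected component of $V$. The two pullbacks of $Y$ agree over this component, which is faithfully flat over $\Spec R^0$.
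\end{proof}

\section{Well-position of Hecke stable subschemes}

Theorem \ref{thm: main} follows from Proposition \ref{prop: dilation}, applied to the stabilizer of $Y$, and the following local statement.

\begin{theorem}\label{thm: local}
Suppose that Assumption \ref{ass: cpt} holds at level $K$, and let $(K_1,h,\gamma)$ be an integral dilation at $\Phi$. Then the conclusions of Theorem \ref{thm: main} hold at $\Phi$ for every $h$-stable locally closed subscheme $Y\subset\Ss_{K,T}$.
\end{theorem}

We keep these hypotheses until the end of \S\ref{subsec: proof}. Since $[1]$ and $[h]$ are \'etale, the schematic closure $\overline Y$ and the reduced complement $\overline Y\setminus Y$ are $h$-stable. So we may assume that $Y$ is closed.

\subsection{Descent along the torus}

Let $\tau$ be a cone contained in a cone of $\Sigma^+$. A \emph{degeneration} of $\Xi$ of type $\tau$ is a map $x:\Spec B\to\Xi(\tau)_T$, where $B$ is a complete noetherian local ring, which sends the closed point into $\Xi_{\tau,T}$. It induces a map to some $W_T$. We write $Y(x)\subset\Spec B^0$ for the pullback of $j^{-1}(Y)$. For $\zeta\in\EE(B)$, the translate $\zeta x$ is a degeneration with the same $B^0$. We define degenerations of $\Xi_1$ in the same way, and put $Y(x)=Y(\pi x)$ for them.

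For a fixed $\tau$, the completed local rings of $\Xi(\tau)_T$ along $\Xi_{\tau,T}$ give degenerations for which the maps $\Spec B^0\to C_T$ are flat and jointly surjective. This gives the following uniqueness property, also for $C_1$.
\begin{itemize}
\item[(U)] A closed subscheme or subset of $C_T$ is determined by its pullbacks along the degenerations of any one type.
\end{itemize}

Let $\mathbf D_m\subset\EE$ be the image of $\ker\psi^m\subset\EE_1$. It is finite of order prime to $p$.

\begin{lemma}\label{lem: translation}
For every degeneration $x$ of $\Xi$ and every $\zeta\in\mathbf D_m(B)$, we have $Y(\zeta x)=Y(x)$.
\end{lemma}
\begin{proof}
The map $\Xi_1(\tau)\to\Xi(\tau)$ is finite, and it is \'etale surjective over $\Xi$. Also, $\zeta$ lifts to $\ker\psi^m$ over a finite \'etale extension of $B$. So we may instead take a degeneration $x$ of $\Xi_1$ and $\zeta\in(\ker\psi^m)(B)$.

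Choose a finite subdivision of $\overline\tau$ such that, for each of its cones $\tau'$ and each $0\leq i\leq m$, the cone $\Ad(\gamma)^i\tau'$ lies in a cone of $\Sigma(\Phi)$. Pulling back the associated toric modification gives a proper $B$-scheme which is isomorphic to $\Spec B$ over $\Spec B^0$. Its completed local rings $B'$ at closed points give degenerations $x'$ of types $\tau'\subset\tau$. The maps $\Spec B'^0\to\Spec B^0$ are flat and jointly surjective, so it is enough to treat each $x'$.

Now $\phi^ix'$ and $\phi^i(\zeta x')$ are degenerations for $i\leq m$. Lemma \ref{lem: compatible} gives
\[ Y(\zeta x')=Y(\phi^m(\zeta x'))=Y(\phi^mx')=Y(x').\qedhere \]
\end{proof}

\begin{proposition}\label{prop: torus}
There is a unique closed subscheme $Y_C\subset C_T$ whose pullback to every $W_T^0$ is $j^{-1}(Y)$. It is $\Delta$-invariant, and $Y_1=\pi^{-1}(Y_C)$ satisfies $\phi^{-1}(Y_1)=Y_1$.
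\end{proposition}
\begin{proof}
Fix $\sigma\in\Sigma^+$, and write $\sigma^\vee\subset X^*(\EE)$ for the dual monoid. Let $\Spec\Lambda\subset C_T$ be an affine open lying over an affine open of $C$ on which $\Xi$ is trivial. Over it, $\Xi(\sigma)_T=\Spec\Lambda[\sigma^\vee]$, and $\Xi(\sigma)^+_T$ is cut out by a monomial ideal $I$. Let
\[ R\subset\prod_{\lambda\in\sigma^\vee}\Lambda q^\lambda \]
be the $I$-adic completion. Let $J\subset R$ be the contraction of the ideal of $Y$ in $R^0$.

The ideal $J$ is stable under $\mathbf D_m$. This can be checked after a finite \'etale base change which makes $\mathbf D_m$ constant, and then on the completions at maximal ideals. These are degenerations, so Lemma \ref{lem: translation} applies.

The image of $J$ in $R/I^n=\Lambda[\sigma^\vee]/I^n$ is therefore graded by the characters of each $\mathbf D_m$. By Lemma \ref{lem: dense}, finitely many distinct characters of $\EE$ have distinct restrictions to some $\mathbf D_m$. Each element of $R/I^n$ has only finitely many terms, so the image of $J$ is graded by $X^*(\EE)$. Ideals of $R$ are $I$-adically closed. It follows that $J$ contains every term $a_\lambda q^\lambda$ of each of its elements, and that it is generated by these terms. Since $q^\lambda$ is a unit in $R^0$, we get $JR^0=\mathfrak aR^0$ for an ideal $\mathfrak a\subset\Lambda$.

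By (U), the ideals $\mathfrak a$ glue to a closed subscheme $Y_C$, which does not change when $\sigma$ is replaced by a face in $\Sigma^+$. As $\mathbf P^+$ is connected, $Y_C$ is independent of $\sigma$. So $Y(x)$ is the pullback of $Y_C$ for every degeneration $x$. The two invariance properties follow from (U), Remark \ref{rmk: density} and Lemma \ref{lem: compatible}.

It remains to compare the two pullbacks on all of $W^0_T$. Suppose first that $T$ is proper over $S$. Then every closed point of $W_T$ lies over a closed point of $W$, hence over $\Xi(\sigma)^+$. So the completed local rings of $W_T$ at closed points are degenerations, and we are done.

In general we may assume that $T$ is affine. Then $Y$ and the equality $[1]^{-1}(Y)=[h]^{-1}(Y)$ descend to an affine scheme $T_0$ of finite type over $S$. Embed $T_0$ as an open subscheme of a projective $S$-scheme, and take the schematic closure of the descended subscheme. It is $h$-stable, and the formation of $Y_C$ commutes with base change by (U). This reduces us to the proper case.
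\end{proof}

\subsection{The fibers over the minimal boundary}\label{subsec: fibers}

Let $z:\Spec k\to Z$ be a point with $k$ algebraically closed.

\begin{lemma}\label{lem: no curves}
Every map $\beta:\Gamma\to\Xi_z$ from a smooth proper connected curve over $k$ is constant. Consequently, $\phi$ has finitely many fixed points on $C_{1,z}$.
\end{lemma}
\begin{proof}
Choose $\sigma\in\Sigma^+$ and a cocharacter $\nu\in\sigma$. The map $(b,t)\mapsto\nu(t)\beta(b)$ extends to $\Gamma\times\A^1\to\Xi(\sigma)$, and sends $t=0$ into $\Xi_\sigma$. Its $t$-adic completion maps to $\Ss_K^{\tor}$. Since $\Gamma$ is proper, this algebraizes to a map $\rho:\Gamma_{k[[t]]}\to\Ss_K^{\tor}$ by \cite[5.4.1]{EGA}.

The map $\oint\circ\rho$ sends the special fiber to the image of $z$. By properness it factors through an affine open of $\Ss_K^{\min}$, and hence through $\Spec k[[t]]$. For $b\in\Gamma(k)$, the $k[[t]]$-point $\rho(b)$ lies generically in $\Ss_K$, where $\oint$ is an open immersion. So $\rho(b)$ is independent of $b$. Setting $t=0$, we see that $\beta$ has constant image in $C_z$. Thus $\beta$ lands in a torus, and is constant.

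The fixed scheme of $\phi$ on $\Xi_{1,z}$ is a torsor under the finite group scheme $\ker(\psi-1)$ over the fixed scheme on $C_{1,z}$. So it is proper over $k$. It is also finite over $\Xi_z$, so it contains no curve. Hence both fixed schemes are finite.
\end{proof}

Call a closed subset $V\subset C_{1,z}$ \emph{invariant} if $\phi^{-r}(V)=V$ for some $r\geq1$.

\begin{proposition}\label{prop: fibers}
Each connected component $D$ of $C_{1,z}$ is the image of an abelian variety, and $\phi^{-1}(D)=D$. The only nonempty invariant closed subset of $D$ is $D$ itself.
\end{proposition}
\begin{proof}
We first prove the following claim. For every $c\in C_{1,z}(k)$, there are an abelian variety $A_0$ over $k$, an endomorphism $\psi$ with $\chi(\psi)=0$, and a map $\alpha:A_0\to C_{1,z}$ with $\alpha\psi=\phi\alpha$, whose image $D$ contains $c$ and satisfies $\phi^{-1}(D)=D$.

In characteristic $0$, take the component of $c$, with a fixed point of $\phi$ as origin. Such a point exists because $\psi-1$ is an isogeny.

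In characteristic $p$, flatness of $C_1$ over $S$ allows us to lift $c$ to a point of $C_1(R)$, where $R$ is a complete discrete valuation ring with residue field $k$ and fraction field $F$ of characteristic $0$. Put $C_R=C_1\times_Z\Spec R$. Let $A$ be the component of its generic fiber through the lifted point. After a finite extension of $R$, we may assume that $A$ is an abelian variety with semistable reduction, whose origin $e$ is fixed by $\phi$. Then $\phi|_A=\psi$. By properness, $e$ extends to a section of $C_R$. Its preimage under $\phi^m$ is finite \'etale over $R$. Hence the inertia group $I_F$ acts trivially on every $\ker\psi^m$.

We show that $A$ has good reduction. By \cite[Expos\'e IX]{SGA7}, there is a lattice $\mathsf X$ with an action of $\End(A)$, whose rank is the toric rank of the reduction, such that
\[ T_\ell A/(T_\ell A)^{I_F}\cong\mathsf X\otimes\Z_\ell \]
equivariantly for all $\ell\neq p$. Suppose that $\mathsf X\neq0$. By Proposition \ref{prop: dilation}(4), some prime $\ell\neq p$ divides $\det(\psi|\mathsf X)$. The summand of $T_\ell A$ on which $\psi$ is topologically nilpotent is the Tate module of $\bigcup_m\ker\psi^m$, so it is fixed by $I_F$. On the complementary summand $\psi$ is invertible. So $\psi$ is invertible on $\mathsf X\otimes\Z_\ell$, a contradiction.

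Thus $A$ extends to an abelian scheme $\mathcal A$ over $R$, and $\psi$ extends to a finite \'etale isogeny. Let $\Omega\subset\mathcal A$ be the domain of definition of the rational map $\alpha:\mathcal A\dashrightarrow C_R$. Since $C_R$ is proper, $\Omega$ meets the special fiber. The domain of $\alpha\psi$ is $\psi^{-1}(\Omega)$, by \'etale descent. The domain of $\phi\alpha$ is $\Omega$, because $\phi$ is finite and $\mathcal A$ is normal. These two rational maps are equal, so $\psi^{-1}(\Omega)=\Omega$. Lemma \ref{lem: dense}, applied to $\mathcal A_k\setminus\Omega$, gives $\Omega=\mathcal A$.

The image of $\alpha$ is the closure of $A$ in $C_R$, so it contains $c$. It is its own preimage under $\phi$, since this holds for $A$ and $\phi$ is open. The claim follows with $A_0=\mathcal A_k$.

Let $D$ be as in the claim, and let $V\subset D$ be nonempty, closed and invariant. Lemma \ref{lem: dense}, applied to $\alpha^{-1}(V)$, gives $V=D$. In particular, two such sets $D$ are equal or disjoint. Each contains the fixed point $\alpha(0)$, so there are finitely many of them by Lemma \ref{lem: no curves}. They are closed and irreducible, and they cover $C_{1,z}$. So they are its connected components.
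\end{proof}

We also need an infinitesimal version.

\begin{lemma}\label{lem: artinian}
Let $B$ be an artinian local ring with residue field $k$, and let $\Spec B\to Z$ extend $z$. Let $D$ be a connected component of $C_1\times_Z\Spec B$, and assume that it is flat over $B$ with reduced special fiber $D_0$. Then every closed subscheme $V\subset D$ with $\phi^{-1}(V)=V$ is pulled back from $\Spec B$.
\end{lemma}
\begin{proof}
We may assume that $V\neq\varnothing$. After dividing $B$ by the kernel of $B\to H^0(V,\OO_V)$, we may assume that this map is injective. We must show that the ideal $\mathcal J$ of $V$ is zero.

Suppose not. Then the subsheaf $\mathcal F\subset\mathcal J$ killed by the maximal ideal $\mathfrak m$ of $B$ is nonzero. By flatness, it is a subsheaf of the trivial bundle $B[\mathfrak m]\otimes_k\OO_{D_0}$, and $\phi^*\mathcal F=\mathcal F$.

The locus where the quotient by $\mathcal F$ is not locally free is closed and invariant. It is not all of $D_0$, as $D_0$ is reduced. So it is empty by Proposition \ref{prop: fibers}. Thus $\mathcal F$ defines a map $u$ from $D_0$ to a Grassmannian, with $u\phi=u$. The closed fibers of $u$ are invariant, so $u$ is constant. Hence $\mathcal J$ contains a nonzero element of $B$, a contradiction.
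\end{proof}

\subsection{Proof of Theorem \ref{thm: local}}\label{subsec: proof}

We first note that $\Delta$ is transitive on the connected components of every geometric fiber of $C\to Z$. Indeed, let $Z^\star$ be the Stein factorization. It is normal and flat over $S$, and $\Delta$ acts on it through a finite group. The finite map $\Delta\backslash Z^\star\to Z$ is an isomorphism over $\eta$ by (P2). So it is an isomorphism, as $Z$ is normal.

Let $B$ be an artinian local ring with algebraically closed residue field, and let $c,c'\in C_T(B)$ have the same image in $Z_T(B)$. We compare $c^{-1}(Y_C)$ with $c'^{-1}(Y_C)$. Since $Y_C$ is $\Delta$-invariant, we may assume that $c$ and $c'$ lie in the same component of $C\times_Z\Spec B$. A component $D$ of $C_1\times_Z\Spec B$ above it is a finite \'etale cover of it. So both points lift to $D(B)$.

Take $B$ to be a field. By Propositions \ref{prop: torus} and \ref{prop: fibers}, the set $Y_1\cap D$ is empty or equal to $D$. So $c\in Y_C$ if and only if $c'\in Y_C$. The set $Y_C$ is therefore the preimage of its image in $Z_T$, which is closed by properness. Hence $Y$ is a well-positioned subset at $\Phi$.

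Now suppose that $C\to Z$ is flat with geometrically reduced fibers. The same then holds for $C_1\to Z$, and Lemma \ref{lem: artinian} gives $c^{-1}(Y_C)=c'^{-1}(Y_C)$ for all $B$. So the two pullbacks of $Y_C$ to $C_T\times_{Z_T}C_T$ are equal. By faithfully flat descent, $Y_C$ comes from a closed subscheme of $Z_T$.

Finally, let $T=\bar s$, and let $Y'$ be an irreducible component of $Y$. Both are defined over a finite field, and we replace $T$ by its spectrum. Use the notation of the proof of Proposition \ref{prop: torus}. For a prime $\mathfrak q$ of $\Lambda$, the ring $R/\mathfrak qR$ is a domain. Indeed, for a cocharacter $\nu\in\sigma$, the substitution $q^\lambda\mapsto q^\lambda t^{\langle\lambda,\nu\rangle}$ embeds it in $(\Lambda/\mathfrak q)[X^*(\EE)][[t]]$. So the irreducible components of $j^{-1}(Y)$ are the nonempty pullbacks of those of $Y_C$.

Since $j$ is flat, $j^{-1}(Y')$ is a union of such components. By (U), as before, these unions define a $\Delta$-invariant union $Y'_C$ of irreducible components of $Y_C$, independent of $\sigma$. Then $\pi^{-1}(Y'_C)$ is a union of irreducible components of $Y_1$. As $\phi$ is \'etale and surjective, $\phi^{-1}$ permutes the finite set of such unions. So some power of $\phi^{-1}$ fixes $\pi^{-1}(Y_C')$, and the argument for subsets applies to $Y'$. Connected components are finite unions of irreducible components, so the proof is complete. \qed

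\subsection{Complements}\label{subsec: sharp}

The following extends the calculation at the zero-dimensional cusp in \cite{Cha}.

\begin{corollary}
Under Assumption \ref{ass: hecke}, let $Y\subset\Ss_{K,\bar s}$ be closed with large stabilizer. If its closure in $\Ss^{\min}_{K,\bar s}$ meets a zero-dimensional boundary stratum, then $Y$ contains an irreducible component of $\Ss_{K,\bar s}$.
\end{corollary}
\begin{proof}
For this stratum, $Y^\natural$ is nonempty and open. So some $j^{-1}(Y)$ is nonempty and open. The flat map $j$ sends its generic points to generic points.
\end{proof}

\begin{remark}
Unboundedness is needed in Theorem \ref{thm: main}. Suppose that $G^{\ad}$ is $\Q$-simple, and that $\Ss_{K,\bar s}$ is non-proper of dimension at least $2$. Then all fibers of the maps $\Xi\to Z$ have dimension at least $2$. So a closed well-positioned subset is proper or has dimension at least $2$. If $\HH\supset K^p$ is compact, the $\HH$-orbit of a closed non-proper curve is a finite union of curves. It is $\HH$-stable and is not well-positioned.
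\end{remark}

\begin{remark}
The condition in Theorem \ref{thm: main}(2) cannot be omitted. Let $G=\mathrm{GSp}_4$ and $p>2$, and let $K^p$ be principal of level $n\geq3$. Let $K_p\subset G(\Z_p)$ be the preimage of
\[ \{\diag(tD_t^{-1},D_t):t\in\F_p^\times\},\qquad D_t=\diag(t,t^{-1}). \]
At the standard Siegel cusp, $P$ consists of the elements of $Q$ whose lower right block is $1$. Thus $C=\Spec\Z_{(p)}[\zeta_{np}]$. For each $t$, the group $\Delta$ contains an element of $\mathrm{SL}_2(\Z)$ congruent to $1$ modulo $n$ and to $D_t$ modulo $p$, and it acts by $\zeta_p\mapsto\zeta_p^{t^{\pm1}}$. Thus $Z=\Spec\Z_{(p)}[\zeta_n]$.

So $Z_{\bar s}$ is reduced and $C_{\bar s}$ is not. The reduced special fiber $Y$ is Hecke stable, but $Y_C=(C_{\bar s})_{\mathrm{red}}$ is not pulled back from $Z_{\bar s}$.
\end{remark}

\section{Various stratifications}

\subsection{Models with a Hecke action}\label{subsec: strata}

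\begin{proof}[Proof of Corollary \ref{cor: strata}]
The closure of a stable subset is stable, since the maps $[h]$ are open. This gives (3), and reduces the other cases to checking stability.

For (1), the strata are defined by conditions on the isomorphism class of the universal shtuka at geometric points. Its pullbacks along $[1]$ and $[h]$ are isomorphic over $\eta$, since $h$ is trivial at $p$. They are then isomorphic over $S$, because restriction of shtukas to the generic fiber of a normal flat scheme is fully faithful \cite[Theorem 2.7.7, Corollary 2.7.9]{PR}. So the strata are $G(\A_f^p)$-stable, and so are their pullbacks to higher level.

For (2), nearby cycles commute with \'etale pullback. So the union of the supports of a given dimension is $G(\A_f^p)$-stable. Each support is an irreducible component of such a union.
\end{proof}

\subsection{Arbitrary Shimura varieties at large primes}\label{subsec: exceptional}

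Let $(G,X)$ be arbitrary, let $K\subset G(\A_f)$ be neat, and fix a smooth $\Sigma$. Spread out $\Sh_K$, its two compactifications, and the towers at the finitely many cusps over $\OO_E[1/n_0]$.

The isomorphisms of (P4) are not finitely presented data, so we have to bound their denominators. We do this by a logarithmic version of the classical argument which deduces integrality of $q$-expansions from a modular equation.

\begin{proposition}\label{prop: spread}
For $n_0$ sufficiently divisible, Assumption \ref{ass: cpt} holds at every $\mathfrak p\nmid n_0$, and the maps $C\to Z$ are smooth.
\end{proposition}
\begin{proof}
The group $\Delta$ is finitely generated and has finitely many orbits on $\Sigma^+$. So it is enough to extend one chart $\theta:\XX^\circ_{\sigma,\eta}\to\Sh^{\tor}_{K,\Sigma}$. We may assume that $\Ss_K^{\tor}$ is smooth, with relative normal crossings boundary.

Let $w$ be as in \eqref{eq: w}, and put $L_Q=Q(\A_f)\cap gKg^{-1}$. The action of $\Gm$ on $Q$ by conjugation extends to a map $\A^1\times Q\to Q$. As $L_Q$ is compact and open, we have $w(n)L_Qw(n)^{-1}\subset L_Q$ for all integers $n\geq2$ sufficiently close to $1$ in $\widehat\Z$. Fix such an $n$, and put
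\[ \gamma=w(n),\qquad h=g^{-1}\gamma^{-1}g,\qquad K'=K\cap hKh^{-1}. \]
As in \S\ref{sec: dilations}, the towers at levels $K'$ and $K$ coincide at $\Phi$. We get an endomorphism $\phi$ of $\Xi_\eta$, equivariant for the $n^d$-th power map of $\EE$. It preserves every cone.

Let $\Sigma'$ be the coarsest common refinement of the pullbacks of $\Sigma$ along $[1]$ and $[h]$. It equals $\Sigma$ at $\Phi$. By (P4), the chart $\theta':\XX^\circ_{\sigma,\eta}\to\Sh^{\tor}_{K',\Sigma'}$ satisfies
\begin{equation}\label{eq: modular}
[1]\circ\theta'=\theta,\qquad[h]\circ\theta'=[1]\circ\theta'\circ\phi.
\end{equation}

Give all spaces their boundary log structures. After enlarging $n_0$, the map $\phi$ extends to $\Xi(\sigma)$, and $[1],[h]$ extend to log \'etale maps $\Ss^{\tor}_{K'}\to\Ss_K^{\tor}$. Put $X_0=\Xi(\sigma)^+$ and $X_r=\phi^{-r}(X_0)$, with the log structures induced from $\Xi(\sigma)$. The ideal of $X_r$ is generated by the $n^{dr}$-th powers of the monomials defining $X_0$. So the $X_r$ are cofinal among the infinitesimal neighborhoods of $X_0$. After enlarging $n_0$ again, $\theta'|_{X_{0,\eta}}$ extends to a log morphism $\theta'_0:X_0\to\Ss_{K'}^{\tor}$ satisfying the second equation of \eqref{eq: modular}.

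Suppose that $\theta'_0$ has been extended to a log morphism $\theta'_r$ on $X_r$ whose generic fiber is induced by $\theta'$. The immersion $X_0\subset X_{r+1}$ is a strict nilpotent thickening, and $[h]$ is log \'etale. So, by \cite[\S3]{Kat}, there is a unique extension $\theta'_{r+1}$ of $\theta'_0$ to $X_{r+1}$ such that
\[ [h]\circ\theta'_{r+1}=[1]\circ\theta'_r\circ\phi. \]
By uniqueness and \eqref{eq: modular}, its generic fiber is induced by $\theta'$, and the $\theta'_r$ are compatible. This induction does not change $n_0$. Hence $\theta$ extends to a log morphism $\XX^\circ_\sigma\to\Ss_K^{\tor}$ over $\OO_E[1/n_0]$.

Enlarge $n_0$ once more, so that $\theta$ is strict on $X_0$ and identifies the first infinitesimal neighborhood of $X_0$ with that of the corresponding union of strata. Then $\theta$ is a closed immersion into the completion of $\Ss_K^{\tor}$ along this union. It is an isomorphism, because it is one over $E$ and all the infinitesimal neighborhoods are flat. It is strict, so it matches the boundary divisors.
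\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: exceptional}]
At almost all places, the integral canonical model is the spread-out model, see \cite{BST} and \cite[Theorem D]{MY}. Proposition \ref{prop: spread} provides its compactifications.

Fix a prime $\ell$. For each cusp, carry out the construction of Proposition \ref{prop: dilation} with all $v_i$ above $\ell$. This can be done without reference to $p$. It gives finitely many varieties and finite \'etale maps over $E$, so these dilations are integral at almost all places. Now apply Theorem \ref{thm: local}.

It remains to see that the strata are stable under the chosen elements $h$. They are defined by the universal aperture of \cite{MY}. Its pullbacks along $[1]$ and $[h]$ have isomorphic \'etale realizations. They are therefore isomorphic, since the \'etale realization is fully faithful over a normal flat base \cite[Theorem L]{MY}.
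\end{proof}

\section{Igusa varieties}\label{sec: igusa}

\subsection{Set up}

In this section, we suppose that Assumption \ref{ass: hecke} holds, and that at level $K$
\begin{equation}\label{eq: lattice}
X_*(\EE)=U(\Q)\cap gKg^{-1}\quad\text{for every }\Phi.
\end{equation}

\begin{remark}
By (P1), this holds if $zu\in gKg^{-1}$ implies $z\in K$. If the rational center of $G$ is discrete in $G(\A_f)$, such a $z$ has finite order, and is trivial by neatness. In general, let $\nu:G\to G/G^{\mathrm{der}}$ be the quotient map, and let $\Gamma$ be the group of rational central elements of $K$. By Chevalley's theorem on congruence subgroups of units, there is an open subgroup $V$ of $(G/G^{\mathrm{der}})(\A_f^p)$ such that every unit in $V$ lies in $\nu(\Gamma)$. Replace $K^p$ by $K^p\cap\nu^{-1}(V)$. Then $z$ is a central element of the new $K$ times an element of finite order, and the latter is trivial by neatness.
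\end{remark}

Let $\HH$ be the image of $G^{\scn}(\A_f^p)$, and let $Y\subset\Ss_{K,\bar s}$ be reduced, locally closed and $\HH$-stable. By Theorem \ref{thm: main} it is well-positioned. Let $Y_C\subset C_{\bar s}$ be the associated subscheme. By \cite[Theorem 2.3.2]{LS}, see also \cite[\S2.2]{Mao}, the partial toroidal compactification $Y^{\tor}$ has formal charts $\XX_\sigma^\circ\times_CY_C$, and $Y\subset Y^{\tor}$ is \'etale locally of the form
\begin{equation}\label{eq: local form}
Y_C\times\Gm^{a+b}\subset Y_C\times\A^a\times\Gm^b.
\end{equation}

\begin{definition}
A finite \'etale cover $\widetilde Y\to Y$ is \emph{Hecke equivariant} if, for each $h\in\HH$, its pullbacks along $[1]$ and $[h]$ to level $K\cap hKh^{-1}$ are isomorphic. Following \cite[\S2.3]{Mao}, an extension $\widetilde Y^{\tor}\to Y^{\tor}$ is \emph{well-positioned} if, for each $\Phi$, there is a cover $\widetilde Y_C\to Y_C$ with the same pullback to $\Spec R$, for every affine open $\Spf R$ of the formal charts at $\Phi$.
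\end{definition}

No cocycle condition is required. An Igusa tower over a central leaf parametrizes trivializations of the universal shtuka or $p$-divisible group. So its finite \'etale layers are Hecke equivariant, as in \S\ref{subsec: strata}. The constructions below are functorial in $\widetilde Y$, so they apply to the whole tower.

\subsection{Well-position}

Fix a Hecke equivariant cover $\widetilde Y\to Y$.

\begin{lemma}\label{lem: unramified}
The cover $\widetilde Y$ is unramified at the generic points of $Y^{\tor}\setminus Y$.
\end{lemma}
\begin{proof}
Such a point is given by a cusp $\Phi$, a ray $\rho\in\Sigma^+$, and a generic point $y$ of $Y_C$. Fix $\Phi$ and $\rho$, and let $F_y$ be the corresponding complete discretely valued field.

Let $n\geq2$ be congruent to $1$ modulo a large power of $p$. Put $\gamma=w(n)$, and write $\gamma=\gamma_p\gamma^p$ in $G(\A_f)$. Put $h=g^{-1}(\gamma^p)^{-1}g\in\HH$ and $K'=K\cap hKh^{-1}$. Then $\gamma gh=\gamma_pg\in gK$. Let $\Xi'\to C'$ be the $\EE'$-torsor at level $K'$. We have two finite \'etale surjections
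\[ f_1=[1],\quad f_2=[\gamma]\circ[h]:\ \Xi'\longrightarrow\Xi. \]
Conjugation by $\gamma^p$ acts on $U(\A_f^p)$ by the integer $m=n^d$. So \eqref{eq: lattice} gives $\EE'=\EE$. The map $f_1$ is equivariant for the identity, and $f_2$ for the $m$-th power map.

By (P4) and Remark \ref{rmk: density}, the chart $j'$ at level $K'$ satisfies $[1]j'=jf_1$ and $[h]j'=jf_2$ on degenerations of type $\rho$. By (U), the two preimages of $Y_C$ in $C'_{\bar s}$ coincide. Let $y'$ be a generic point of this common preimage, with images $y_1$ and $y_2$. Define $F_{y'}$ from $\Xi'(\rho)$ in the same way as $F_y$. Then $F_{y'}/F_{y_1}$ is unramified, and $F_{y'}/F_{y_2}$ is tame with ramification index $m$. The two pullbacks of $\widetilde Y$ to $F_{y'}$ are isomorphic. Every generic point of $Y_C$ occurs as $y_1$, and also as $y_2$.

For a finite separable extension $F'/F$ of complete discretely valued fields, with ramification index $e$ and different exponent $\mathfrak d$, put
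\[ \delta(F'/F)=(\mathfrak d-e+1)/e. \]
The trace sends the maximal ideal into the maximal ideal, so $\delta\geq0$. Moreover, $\delta=0$ exactly when the trace is surjective on integers, that is, when $F'/F$ is tame. Here tameness includes separability of the residue extension. Transitivity of the different gives
\[ \delta(F''/F)=\delta(F'/F)+\delta(F''/F')/e(F'/F). \]
So a tame base change with ramification index $m$ multiplies $\delta$ by $m$.

Let $\delta(y)$ be the maximum of $\delta$ over the points of $\widetilde Y$ above $F_y$, or $0$ if there are none. Then $\delta(y_1)=m\,\delta(y_2)$. Choosing $y_2$ with $\delta(y_2)$ maximal shows that all $\delta(y)$ vanish. So the cover is tame over every $F_y$.

Now choose $n$ divisible by all the ramification indices, which are prime to $p$. By Abhyankar's lemma, the cover over $F_{y_2}$ becomes unramified over $F_{y'}$. Hence the cover over $F_{y_1}$ is unramified.
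\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: covers}]
We first extend the cover. Let $\Lambda$ be a complete noetherian local ring. Then $\Spec\Lambda[[q_1,\dots,q_c]][1/q_1\cdots q_a]$ is connected, because each of its irreducible components contains the prime generated by the maximal ideal of $\Lambda$. So restriction of finite \'etale covers is fully faithful for any pair which is \'etale over \eqref{eq: local form}. This remains true with $Y_C$ replaced by any scheme of finite type over $\bar s$. In particular, extensions are unique, and we may construct them \'etale locally.

By \cite{dJ}, there is a proper surjection $V\to Y_C$ such that $V$ is smooth and each component of $V$ dominates a component of $Y_C$. After base change to $V$, the cover extends, by Lemma \ref{lem: unramified} and purity of the branch locus. Its descent datum over $V\times_{Y_C}V$ extends by full faithfulness. Descent of finite \'etale covers along proper surjections is effective \cite[IX, 4.12]{SGA1}. This gives $\widetilde Y^{\tor}\to Y^{\tor}$.

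Now fix $\Phi$. For $\tau\in\Sigma^+$, let $\overline\Xi_\tau$ be the closure of $\Xi_\tau$ in the full torus embedding. It is a bundle of smooth proper toric varieties over $C$, and these are simply connected. By the homotopy exact sequence \cite[X, 1.4]{SGA1}, the pullback of $\widetilde Y^{\tor}$ to $\overline\Xi_\tau\times_CY_C$ comes from a unique finite \'etale cover $\widetilde Y_\tau\to Y_C$.

If $\tau$ is a face of $\sigma$, the inclusion $\overline\Xi_\sigma\subset\overline\Xi_\tau$ gives an isomorphism $\widetilde Y_\tau\cong\widetilde Y_\sigma$. These isomorphisms are transitive, so they define a local system on the convex set $\mathbf P^+$. Hence they identify all the $\widetilde Y_\tau$ with one cover $\widetilde Y_C$.

The scheme $\Xi(\sigma)^+$ is the union of the closed subschemes $\overline\Xi_\tau\cap\Xi(\sigma)$, and their intersections have the same form. So the isomorphisms above glue, and the pullbacks of $\widetilde Y^{\tor}$ and $\widetilde Y_C$ to $\Xi(\sigma)^+\times_CY_C$ are isomorphic. For an affine open $\Spf R$ of the chart, the ring $R$ is complete along this subscheme. So the isomorphism lifts uniquely to $\Spec R$.
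\end{proof}

\begin{thebibliography}{AMRT}

\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[BST]{BST} B.~Bakker, A.~N.~Shankar and J.~Tsimerman, \emph{Integral canonical models of exceptional Shimura varieties}, arXiv preprint, 2024.

\bibitem[Box]{Box} G.~Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, arXiv:1507.05922.

\bibitem[CS]{CS} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of non-compact unitary Shimura varieties}, Ann. of Math. 199 (2024).

\bibitem[Cha]{Cha} C.-L.~Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995).

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

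\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[Kat]{Kat} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[LS]{LS} K.-W.~Lan and B.~Stroh, \emph{Compactifications of subschemes of integral models of Shimura varieties}, Forum Math. Sigma 6 (2018).

\bibitem[Mad]{Mad} K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[MY]{MY} K.~Madapusi and A.~Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem[Mao]{Mao} S.~Mao, \emph{Compactifications of subschemes of integral models of Hodge-type Shimura varieties with parahoric level structures}, arXiv preprint, 2025.

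\bibitem[MW]{MW} S.~Mao and P.~Wu, \emph{Canonical extensions of $p$-adic shtukas on toroidal compactifications of Shimura varieties}, arXiv:2605.30086.

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{$p$-adic shtukas and Shimura varieties}, Camb. J. Math. 12 (2024).

\bibitem[Pin]{Pin} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem[Pra]{Pra} G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Wu]{Wu} P.~Wu, \emph{Arithmetic compactifications of integral models of Shimura varieties of abelian type}, arXiv:2505.09135.

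\end{thebibliography}

\end{document}
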